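# The self-trapping threshold of a driven Bose-Josephson junction beyond all Floquet Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Different high-frequency treatments of the driven Bose-Josephson junction give different Floquet Hamiltonians and different critical interactions for self-trapping. Here we determine the transition for the exact mean-field dynamics, at infinite time and at driving amplitudes comparable with the frequency $\omega$. All consistent Floquet treatments give the same critical interaction to every order in $1/\omega$. Its expansion contains a term of order $1/\omega$ that depends on the initial phase of the drive. Beyond all orders, there is no sharp threshold. Trapped and untrapped interaction strengths are interleaved in a window of width proportional to $\omega^3\exp(-\pi\omega/4\nu|J_0|)$, where $\nu J_0$ is the renormalized tunneling. Apart from a discrete set of amplitude-to-frequency ratios, we prove upper and lower bounds on this width that differ by less than 1.5%. We also prove an exponentially small lower bound on the error of any Floquet Hamiltonian.

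## I. Introduction

A Bose-Einstein condensate in a double well either oscillates between the wells or stays trapped in one of them, depending on its interaction strength $\lambda$ [1,2]. In the two-mode mean-field model with tunneling $\nu$, a condensate prepared in one well is trapped for $\lambda>2\nu$. A fast modulation of the bias renormalizes $\nu$ by a Bessel function and shifts the threshold accordingly [3].

Lin, Rao and Gong [4] calculated the Floquet Hamiltonian to order $\omega^{-2}$ by five methods and obtained five thresholds. They ranked the methods numerically and concluded that the analysis is partly subjective. They also suggested that the methods might agree at infinite order.

Several ingredients for resolving this question are known. Floquet Hamiltonians in different gauges are related through the micromotion [5], and the classical and quantum expansions correspond to each other [6]. Equivalence results and finite-order error bounds have been developed further recently [7], and classical averaging is exponentially accurate [8]. These results do not decide the infinite-time fate of an orbit near the separatrix, where Melnikov analysis and simulations show chaos [9].

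Exponentially small separatrix splitting has been established for rapidly forced pendulum-type systems [10,11]. The general theorem of Ref. [11] assumes an unperturbed Hamiltonian $y^2/2+V(x)$, which is not the form of the junction. The link between a chaotic layer and the standard map is due to Chirikov and was treated rigorously by Treschev [12]. It describes a region of phase space at fixed parameters. The threshold problem asks instead which values of $\lambda$ allow one prescribed initial state to escape. We solve this problem, and derive the splitting formula that it requires.

### A. Physical model

We take the mean-field model of Ref. [4] at zero static bias,

$$H=A\cos\tau\;z-\nu x+\frac\lambda2z^2,\qquad \tau=\omega t+\varphi. \tag{1}$$

Here $\nu>0$, $x+iy=2a^*b$ and $z=|a|^2-|b|^2$. The normalized amplitudes obey $i\dot a=\partial H/\partial a^*$ and $i\dot b=\partial H/\partial b^*$, and the initial state is the pole $z=1$. With $\kappa=2A/\omega$, a rotation about the $z$ axis gives

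$$H'=\frac\lambda2z^2-\nu\,[x\cos(\kappa\sin\tau)-y\sin(\kappa\sin\tau)]. \tag{2}$$

We work in this frame. The time average is $\bar H=\lambda z^2/2-\nu J_0x$, where $J_n=J_n(\kappa)$.

We call $\lambda$ *trapped* if $z(t)>-1/2$ for all $t\ge0$. Any fixed level in $(-1,0)$ would do; a negative level prevents micromotion from being counted as escape. Fix $\lambda_{\max}>2\nu|J_0|$. Within $[0,\lambda_{\max}]$, let $\lambda_-$ be the infimum of the trapped values and $\lambda_+$ the supremum of the untrapped values. A sharp threshold means $\lambda_-=\lambda_+$.

A *Floquet reduction of order $n$* is a periodic canonical map $U_\tau=\mathrm{id}+O(\omega^{-1})$ that transforms $H'$ into $H_F+O(\omega^{-n-1})$, where $H_F=\bar H+O(\omega^{-1})$ is static. These bounds are in $C^3$ with respect to the state and $\lambda$. The threshold $\lambda_F$ of the reduction is the root near $2\nu|J_0|$ of

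$$H_F\big(U_\varphi^{-1}(\text{pole})\big)=H_F(\text{saddle}). \tag{3}$$

Finally, $\langle\cdot\rangle$ denotes the average over $\tau$, and with sums over $n\ge1$ we define

$$S=-2\sum_{n\text{ odd}}\frac{J_n}{n}\cos n\tau,\quad T=2\sum_{n\text{ even}}\frac{J_n}{n}\sin n\tau,\quad \hat T=-2\sum_{n\text{ even}}\frac{J_n}{n^2}\cos n\tau .$$

**Theorem.** *There is a function $f(\kappa)$, independent of all other parameters, that is analytic on $\{\kappa\in\mathbb C:J_0\neq0\}$ and has $f(0)=1$. Its zeros in this domain are therefore isolated. For real $\kappa$ with $\kappa J_0f\neq0$, the following hold for sufficiently large $\omega$.*

*(a) Every Floquet reduction of order $n$ gives $\lambda_F=\lambda_\pm+O(\omega^{-n-1})$. With $\delta=2\nu/\omega$,*

$$\begin{aligned}\frac{\lambda_\pm}{2\nu|J_0|}={}&1-\delta\,\mathrm{sgn}(J_0)\,S(\varphi)+\delta^2\Big[\langle T^2+2S^2\rangle-\frac{\langle S^2\cos(\kappa\sin\tau)\rangle}{2J_0}\\&\qquad+S(\varphi)^2+T(\varphi)^2+2J_0\hat T(\varphi)\Big]+O(\delta^3).\end{aligned} \tag{4}$$

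*(b) The two edges differ:*

$$1.015\,W<\lambda_+-\lambda_-<1.030\,W, \tag{5}$$

$$W=\frac{\pi|\kappa f(\kappa)|\,\omega^3}{2\nu^2J_0^2}\exp\Big[-\frac{\pi\omega}{4\nu|J_0|}-\frac{\pi S(\varphi)}{2J_0}\Big]. \tag{6}$$

*For any fixed $0\le\alpha_1<\alpha_2\le64/63$, the interval $[\lambda_-+\alpha_1W,\lambda_-+\alpha_2W]$ contains both trapped and untrapped values.*

*(c) Fix $\lambda>\nu|J_0|$ and put $\Omega=2\sqrt{\nu|J_0|(\lambda-\nu|J_0|)}$. There is $c_*>0$, independent of $\omega$, such that every static function within $C^1$ distance $c_*$ of $\bar H$ changes by at least $c_*e^{-\pi\omega/2\Omega}$ over one period along some orbit.*

Parts (a) and (b) are uniform in $\varphi$, and in nonzero $\kappa$ from any compact set on which $J_0f\ne0$. They therefore include fixed $A$, for which $f\to1$ and $W$ is fully explicit. Table I compares Eq. (4) with the earlier predictions.

| Method | $\lambda_c/2\nu$ through $\omega^{-2}$ at fixed $A$ | $\lambda_c$ at $\nu=1$, $A=10$, $\omega=20$ |
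|---|---|---|
| Q-I, Q-II, C-II [4] | $1-A^2/\omega^2$ | 1.5, 1.543, 1.538 |
| C-I, C-III [4] | $1-3A^2/2\omega^2$ | 1.333, 1.4 |
| Eq. (4) | $1-A^2/\omega^2+4\nu A\cos\varphi/\omega^2$ | 1.686, 1.540, 1.413 for $\varphi=0,\pm\pi/2,\pi$ |

*Table I. Predicted thresholds. The numbers in the last row are Eq. (4) without its remainder.*

Section II evaluates the criterion (3). Section III reduces the exact dynamics to a return map, which is used in Sec. IV to prove the theorem. Section V discusses the result. Appendices A and B derive the return map and the splitting formula.

## II. Floquet analysis including the micromotion

### A. Floquet Hamiltonian

In this section energy is measured in units of $\nu$ and time in units of $1/2\nu$. We write $\bar\lambda=\lambda/\nu$. The Poisson brackets are $\{x,y\}=z$ and its cyclic permutations.

We use the standard Lie series [6]. Let $U_\tau$ be the time-one flow of $G=\delta G_1+\delta^2G_2$, and let $L=\{\cdot,G\}$. The transformed Hamiltonian is

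$$e^LH'-\frac{e^L-1}{L}\,\delta^{-1}\partial_\tau G.$$

(1) *Zero order.* The choice $G_1=-xT+yS$ gives $\partial_\tau G_1=H'-\bar H$ and leaves $\bar H$.

(2) *First order.* This order vanishes if $G_2$ is the zero-mean solution of

$$\partial_\tau G_2=\{\bar H,G_1\}+\tfrac12z\,(T\partial_\tau S-S\partial_\tau T). \tag{7}$$

The right side has zero mean because $S$ contains only odd harmonics and $T$ only even ones.

(3) *Second order.* In the average, the terms containing $G_2$ cancel after integration by parts. What remains is

$$H_2=\tfrac12\langle L_1^2\bar H\rangle+\tfrac13\langle L_1^2\partial_\tau G_1\rangle,\qquad L_1=\{\cdot,G_1\}.$$

Using $L_1x=Sz$, $L_1y=Tz$ and $L_1z=-Sx-Ty$, we obtain

$$H_2=\frac{\bar\lambda}2\big[\langle S^2\rangle(x^2-z^2)+\langle T^2\rangle(y^2-z^2)\big]+\frac x2\langle S^2\cos(\kappa\sin\tau)\rangle. \tag{8}$$

A further generator of order $\delta^3$ removes the oscillating part. Thus $H_F=\bar H+\delta^2H_2$ belongs to a reduction of order two. Its interaction terms agree with method Q-II of Ref. [4].

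### B. Criterion for self-trapping

The saddle is at $x=-\mathrm{sgn}J_0$ and has energy

$$|J_0|+\tfrac12\delta^2\big[\bar\lambda\langle S^2\rangle-\mathrm{sgn}(J_0)\langle S^2\cos(\kappa\sin\tau)\rangle\big]. \tag{9}$$

The initial energy is $e^{-L}H_F$ evaluated at the pole. There we have $L_1\bar H=-J_0S$, $L_1^2\bar H=-\bar\lambda(S^2+T^2)$ and $\{\bar H,G_2\}=\bar\lambda J_0\hat T$. Up to $O(\delta^3)$, the initial energy is therefore

$$\frac{\bar\lambda}2+\delta J_0S-\frac{\bar\lambda\delta^2}2\big[\langle S^2+T^2\rangle+S^2+T^2+2J_0\hat T\big],\qquad\tau=\varphi. \tag{10}$$

Equating (9) and (10) gives Eq. (4) for $\lambda_F$. It remains to connect $\lambda_F$ with the exact dynamics.

## III. Exact dynamics near the separatrix

### A. Scaled equations

Let $\mu=\lambda/(\nu|J_0|)$ lie in a compact subset of $(1,\infty)$. Set $\beta=1/(\mu-1)$ and $\epsilon=\Omega/\omega$, and from now on measure time in units of $1/\Omega$. Define $X=(p,q,v)$ by

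$$p,\,q=-\beta\,[1+\mu\,\mathrm{sgn}(J_0)(x\pm iy)],\qquad v=i\mu\sqrt\beta\,z.$$

With $g_\pm=e^{\pm i\kappa\sin\tau}/J_0$ and $\dot\tau=1/\epsilon$, the equations of motion are

$$\begin{aligned}\dot p&=v\,[p+\beta(1-g_-)],\qquad \dot q=-v\,[q+\beta(1-g_+)],\\ \dot v&=\tfrac12[g_+(p+\beta)-g_-(q+\beta)].\end{aligned} \tag{11}$$

The averaged vector field is $F_0=(vp,\,-vq,\,(p-q)/2)$. It conserves $pq$ and

$$E=\tfrac12(p+q-v^2)-1.$$

The Bloch sphere is $pq+2\beta E=1$. The separatrix $E=0$ has two loops, inside which $E>0$. The loop with $z>0$ is $X_0(t)=(p_0,q_0,v_0)$, where

$$p_0=\frac1{q_0}=\Big(\frac{1+ie^t}{1-ie^t}\Big)^2,\qquad v_0=\frac{2i}{\cosh t}. \tag{12}$$

Write $X=U_\tau(Z)$, with $U_\tau$ from Sec. II. The exact dynamics becomes

$$\dot Z=F_0(Z)+N(Z,\tau),\qquad N=O(\epsilon^2). \tag{13}$$

The bound holds on bounded complex sets and in any fixed strip of $\operatorname{Im}\tau$.

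Equation (11) is reversible under $(X,t,\tau)\to(\mathcal RX,-t,-\tau)$, where $\mathcal R$ exchanges $p$ and $q$. The zero-mean choice of $G_1$ and $G_2$ preserves this symmetry, so Eq. (13) is reversible too.

### B. Return map

The saddle continues to a hyperbolic periodic orbit of Eq. (13). Let $\Sigma$ be a short arc of $p=q$ through $X_0(0)$, with coordinate $E$. The unstable and stable manifolds first meet $\Sigma$ at $E^u(\tau)$ and $E^s(\tau)$. Appendix B proves

$$E^u-E^s=-4\pi\kappa\,\sigma_0\,[f(\kappa)\sin\tau+o(1)],\qquad\sigma_0=\epsilon^{-2}e^{-\pi/2\epsilon}. \tag{14}$$

Put $h=E-E^s(\tau)$ on $\Sigma$. An orbit with small $h<0$ passes the saddle and follows the loop with $z<0$. An orbit with $0<h\le\epsilon^4$ follows the upper loop and returns to $\Sigma$. By Appendix A, it returns with

$$\begin{aligned}\tau'&=\tau-I(h)+O(\epsilon),\qquad I(h)=\frac{\ln(h/c)}{\epsilon\Lambda},\\ h'&=h\,[1+O(\epsilon^2)]+E^u(\tau')-E^s(\tau').\end{aligned} \tag{15}$$

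Here $\Lambda=1+O(\epsilon^2)$ and $c>0$ have bounded $\mu$ derivatives at fixed $\omega$.

Set $\sigma=4\pi|\kappa f|\sigma_0$. Let $\theta=-\tau$ if $\kappa f>0$, and $\theta=\pi-\tau$ otherwise. For $0<h\le2\sigma/\epsilon$, Eqs. (14) and (15) give

$$\theta'=\theta+I(h)+o(1),\qquad h'=h+\sigma\,[\sin\theta'+o(1)]. \tag{16}$$

Now fix $K>1/2$. On a bounded range of $I$ around $h=\sigma/(\epsilon K)$, Eq. (16) is a small perturbation of the standard map:

$$\theta'=\theta+I+o(1),\qquad I'=I+K\sin\theta'+o(1). \tag{17}$$

The errors are also uniform for bounded $\operatorname{Im}\theta$ and $\operatorname{Im}I$.

Equation (13) has a Hamiltonian proportional to $E+O(\epsilon^2)$. By the Poincaré-Cartan invariant, the return map is therefore exact symplectic for an analytic form $[1+o(1)]\,dI\wedge d\theta$.

## IV. The self-trapping window

We use three published results on the standard map. The first two have rigorous computer-assisted proofs.

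* **(S1)** At $K=0.9716$ there is an analytic invariant circle with golden rotation number and nonzero torsion. The a posteriori KAM theorem of the same paper gives a nearby invariant circle for every exact symplectic map whose data, including the symplectic form, are sufficiently close in analytic norm [13].
* **(S2)** For $K\ge63/64$ there is no invariant circle winding around the cylinder [14].
* **(S3)** Such circles are Lipschitz graphs over $\theta$. If none exists, there are orbit segments along which $I$ decreases by arbitrarily large amounts (Birkhoff; see Ref. [15]).

### A. Lower edge

For $\mu$ near 2, the pole lies on $\Sigma$ and has $E=\beta\mu(\mu-2)/2$. The transformed initial point $U_\varphi^{-1}(\text{pole})$ reaches $\Sigma$ in a time $O(\epsilon)$, forward or backward. Its coordinates $(h_0,\theta_0)$ there are analytic and bounded in a fixed complex neighborhood of $\mu=2$, and

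$$h_0=\beta\mu(\mu-2)/2+O(\epsilon).$$

Thus $h_0$ has a single zero $\mu_-=2+O(\epsilon)$, and

$$h_0=(\mu-\mu_-)\,[1+O(\epsilon+|\mu-\mu_-|)]. \tag{18}$$

Fix a small $r_0>0$. For $2-r_0\le\mu<\mu_-$ we have $h_0<0$, so the orbit follows the lower loop and escapes. For $0\le\mu\le2-r_0$, the averaged orbit reaches $z=-1$ in a bounded physical time, so the exact orbit also escapes. At $\mu_-$ the orbit lies on the stable manifold and is trapped. Hence $\lambda_-=\nu|J_0|\mu_-$.

Consider any reduction of order $n$. By the stable manifold theorem and Gronwall's inequality, the relevant arc of the exact stable manifold lies within $O(\omega^{-n-1})$ of the separatrix of $H_F$. The constants do not depend on the frequency of the remainder. Equation (3) therefore holds at $\lambda_-$ up to $O(\omega^{-n-1})$.

The difference of the two sides of Eq. (3) has $\lambda$ derivative $1/2+O(\omega^{-1})$. This proves (a) for $\lambda_-$.

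Equation (4) now gives, at $\mu_-$,

$$\frac1\epsilon=\frac1{\delta|J_0|}+\frac{S(\varphi)}{J_0}+O(\delta),\qquad W=[1+o(1)]\,\nu|J_0|\,\frac\sigma\epsilon. \tag{19}$$

### B. Upper edge

By Eq. (17) and (S1), the return map has an invariant graph at

$$h=[1+o(1)]\,\frac{\sigma}{0.9716\,\epsilon}. \tag{20}$$

The orbits through this graph form an invariant torus in the extended phase space, within $o(1)$ of the upper loop. At fixed $\tau$, the arc $\Sigma$ crosses the torus once, so the torus separates the inside of the loop from the outside. Orbits on its inner side have $z\ge-o(1)$ forever.

Suppose $\lambda\ge\lambda_-+1.0295\,W$, and note that $1/0.9716<1.0293$.

* If $\mu-\mu_-\le\epsilon^2$, then $\sigma/\epsilon$ differs from its value at $\mu_-$ by a factor $1+O(\epsilon)$. Equations (18) and (19) place $h_0$ above the graph.
* For larger $\mu$, the initial point is inside the loop by at least a constant times $\epsilon^2$, as measured by $h$, whereas the height (20) is exponentially small.

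All these values are trapped. This proves the upper bound in Eq. (5) and completes (a).

### C. Trapped values inside the window

In the window, $\mu$ varies by $O(\sigma/\epsilon)$. We may therefore freeze $\theta_0$, $\sigma$, and the function $I(h)$ for $h\ge\sigma/4$ at their values at $\mu_-$. The resulting errors are absorbed in Eq. (16). Angles are lifted to the real line, and $(h_n,\theta_n)$ denotes the $n$th return.

Fix $0<\alpha<64/63$. Choose an integer $m$ such that $I=2\pi m$ corresponds to $h=[\alpha+o(1)]\sigma/\epsilon$. Put $\psi_n=\theta_n-2\pi mn$, with $\psi_0\in[0,2\pi)$, and let $B=[-\pi/2,5\pi/2]$.

By Eqs. (16) and (18), $\psi_1$ maps some closed interval of $\mu$ onto $B$. Suppose that on a closed interval we have $\psi_0,\dots,\psi_n\in B$, and that $\psi_n$ attains both endpoints of $B$. Then $|I(h_{n-1})-2\pi m|\le3\pi+o(1)$. Hence $h_n>0$, and Eq. (17) gives

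$$\psi_{n+1}=2\psi_n-\psi_{n-1}+\alpha^{-1}\sin\psi_n+o(1).$$

Where $\psi_n=5\pi/2$, this exceeds $5\pi/2$. Where $\psi_n=-\pi/2$, it is less than $-\pi/2$. So $\psi_{n+1}$ maps a closed subinterval onto $B$.

The errors are uniform in $n$, and the nested intervals have a common point. This value of $\mu$ is trapped, with

$$h_n=[\alpha+o(1)]\,\sigma/\epsilon\quad\text{for all }n\ge0. \tag{21}$$

### D. Untrapped values inside the window

The absence of invariant circles shows that some orbits drift toward the separatrix. We must show that the prescribed initial state does so for some $\mu$. We use a comparison argument related to the sub- and supersolutions of twist-map theory [16].

Fix $0<\alpha'<\alpha<64/63$. Let $\mu^*$ be the trapped value in Eq. (21), and let $\mu_0=\mu_-+\alpha'\sigma/\epsilon$. For $\mu\in[\mu_0,\mu^*]$ all returns stay below the graph (20). Thus Eq. (16) applies as long as $h_n>0$.

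Choose $\rho\to0$ more slowly than the errors in Eq. (16). Since $I$ is increasing, for $\sigma/4\le k\le3\sigma/(2\epsilon)$ we have

$$\begin{aligned}0<h\le k-\rho\sigma&\ \Rightarrow\ \theta'-\theta<I(k),\\ h\ge k+\rho\sigma&\ \Rightarrow\ \theta'-\theta>I(k).\end{aligned} \tag{22}$$

We also have $|h'-h-\sigma\sin\theta'|\le\rho\sigma$.

(1) *Comparison.* Call a finite sequence $(k_n,\vartheta_n)$ a *chain* if it starts with $\vartheta_0=\theta_0$ and $k_0\ge h_0(\mu_0)+\rho\sigma$, stays in $\sigma/4\le k_n\le[\alpha'+o(1)]\sigma/\epsilon$, and obeys

$$\vartheta_{n+1}=\vartheta_n+I(k_n),\qquad k_{n+1}\ge k_n+\sigma(\sin\vartheta_{n+1}+3\rho). \tag{23}$$

We claim that for every chain there are $\mu_0\le\mu_1\le\dots\le\mu^*$ with two properties:

* On $[\mu_n,\mu^*]$ the $n$th return exists and $\theta_n\ge\vartheta_n$.
* At $\mu_n$ we have $\theta_n=\vartheta_n$ and $h_n\le k_n-\rho\sigma$.

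This holds for $n=0$. Assume it for $n$, and decrease $\mu$ from $\mu^*$. At $\mu^*$ we have $\theta_{n+1}>\vartheta_{n+1}$, by Eqs. (21) and (22). If $h_n$ approaches zero on the way, then $\theta_{n+1}\to-\infty$. Otherwise we reach $\mu_n$, where $\theta_{n+1}<\vartheta_{n+1}$ by Eq. (22).

In either case there is a first value $\mu_{n+1}$ at which $\theta_{n+1}=\vartheta_{n+1}$. There $\theta_{n+1}-\theta_n\le I(k_n)$, so $h_n<k_n+\rho\sigma$. It follows that

$$h_{n+1}(\mu_{n+1})\le k_n+\sigma(\sin\vartheta_{n+1}+2\rho). \tag{24}$$

By Eq. (23) this is at most $k_{n+1}-\rho\sigma$, which proves the claim.

(2) *Descent at moderate $K$.* By (S2) and (S3), each $K\in[63/64,20]$ admits a standard-map segment along which $I$ drops by more than 100. This condition is open in $K$. By compactness, the segments can be chosen with uniformly bounded length.

In a chain, $k_n$ may be raised at any step. Suppose $K=\sigma/(\epsilon k_n)\le20$. Raising $I(k_n)$ by less than $2\pi$ sets $\vartheta_{n+1}$ to the initial angle of the segment, modulo $2\pi$. Raising $I(k_{n+1})$ by less than $2\pi$ then matches its initial momentum, modulo $2\pi$.

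These two steps raise $I$ by at most $4\pi+20+o(1)<40$. We then take equality in Eq. (23) and follow the segment to within $o(1)$. The whole block lowers $I$ by more than 50, and its upward excursion in $I$ is bounded. We repeat such blocks until $K>20$.

(3) *Descent at large $K$.* For $K>20$, raising $I(k_n)$ by less than $2\pi$ raises $k_n$ by less than $\sigma/3$. We use this freedom to set $\sin\vartheta_{n+1}=-1$ at every step. We then take $k_{n+1}=\max\{\sigma/4,\ k_n-(1-3\rho)\sigma\}$ before the next adjustment.

Eventually $k_n\le\sigma/2$ with $\sin\vartheta_{n+1}=-1$. Equation (24) then gives $h_{n+1}<0$, so $\mu_{n+1}$ is untrapped.

Since $\alpha'<\alpha<64/63$ were arbitrary and $64/63>1.0158$, part (b) is proved.

### E. Limit on the accuracy of Floquet Hamiltonians

By Eq. (14), at $\tau=\pi/2$ the two invariant manifolds contain points that are $O(\sigma)$ apart and whose values of $E$ differ by $[1+o(1)]\sigma$. This remains true after applying $U_\tau$ and flowing to any prescribed phase.

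A function $H_F$ that is sufficiently $C^1$ close to $\bar H$ therefore differs at these two points by at least a constant times $\sigma$. One point approaches the periodic orbit in the future and the other in the past. Both come within $\sigma^2$ of it after $O(\epsilon^{-1}\ln\sigma^{-1})=O(\epsilon^{-2})$ periods.

Summing the changes of $H_F$ along the two orbits, we find a period in which it changes by at least a constant times $\sigma\epsilon^2=4\pi|\kappa f|e^{-\pi\omega/2\Omega}$. This proves (c). ∎

## V. Conclusion and discussion

The self-trapping threshold has a unique asymptotic expansion in $1/\omega$, but the expansion describes both edges of a window of nonzero width. No static Hamiltonian close to $\bar H$ generates the exact stroboscopic dynamics, because it would then be conserved, contrary to (c). We add four remarks.

(I) Part of the disagreement in Ref. [4] comes from normalization. In method C-I the slow amplitudes have squared norm $1-A^2/2\omega^2$ to the order considered. Normalizing them turns $\lambda'=(1+A^2/2\omega^2)\lambda$ into the Q-I value $\lambda$. The same step turns the interaction of C-II into that of Q-II.

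(II) All five thresholds of Ref. [4] omit the micromotion of the initial state. In Table I its effect is larger than the spread among the methods. The numerical value 1.54 reported there agrees with Eq. (4) for a sine drive, $\varphi=\pm\pi/2$. It does not agree for the cosine drive in which the model is written, and we cannot tell which phase was used in that computation.

(III) The constants in Eq. (5) come only from (S1) and (S2). Greene's numerical critical value $K\approx0.971635$ [17] suggests $(\lambda_+-\lambda_-)/W\to1.0292$, but we have not proved that this limit exists.

(IV) The theorem concerns the unbiased mean-field model and gives no explicit minimum frequency. It excludes the zeros of $J_0$, and we have not determined whether $f$ has real zeros.

## Appendix A: Passage near the saddle

Choose an analytic chart in which $F_0$ has linear part $\mathrm{diag}(1,-1)$ and $\mathcal R$ exchanges the coordinates. The constructions below use the supremum of $N$ on a complex neighborhood and never its $\tau$ derivative, so they are uniform in $\epsilon$. They are analytic in $\tau$ and $\kappa$. Carried out in physical time, they are also analytic in $\mu$ at fixed $\omega$, with the same bounds.

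(1) *Invariant manifolds.* The usual contraction gives a periodic orbit within $O(\epsilon^2)$ of the saddle. Applied to the Riccati equations of its linearization, the same argument gives two periodic invariant directions. After translating and periodically rescaling these directions, the system reads

$$\dot w=\mathsf Lw+Q(w,\tau),\qquad \mathsf L=\mathrm{diag}(\Lambda,-\Lambda),\qquad Q=O(|w|^2),$$

with $\Lambda=1+O(\epsilon^2)$. The equation

$$\Phi(\xi,\tau)=(\xi,0)+\int_0^\infty e^{r\mathsf L}Q\big(\Phi(e^{-\Lambda r}\xi,\tau-r/\epsilon),\tau-r/\epsilon\big)\,dr \tag{A1}$$

is a contraction for $\Phi-(\xi,0)$ in the norm $\sup|\xi|^{-2}|\cdot|$ on a small fixed disc. Its solution parametrizes the unstable manifold, on which $\dot\xi=\Lambda\xi$.

(2) *Local coordinates.* Put $w=\Phi(\xi,\tau)+\mathcal R\Phi(\eta,-\tau)$. Both axes are invariant and carry linear motion. Hence

$$\dot\xi=\xi\,[\Lambda+\gamma(\eta,\tau)+O(\xi\eta)],\qquad\gamma(0,\tau)=0.$$

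We multiply $\xi$ by $\exp\int_0^\infty\gamma(e^{-\Lambda r}\eta,\tau+r/\epsilon)\,dr$ and treat $\eta$ symmetrically. The result is

$$\dot\xi=\xi\,[\Lambda+O(\xi\eta)],\qquad\dot\eta=-\eta\,[\Lambda+O(\xi\eta)]. \tag{A2}$$

Each of these transformations is within $O(\epsilon^2)$ of its static counterpart for $N=0$. Its derivative $\epsilon^{-1}\partial_\tau$ is also $O(\epsilon^2)$, by the differential equation that it solves.

(3) *Return.* Orient the axes so that the upper loop corresponds to their positive halves. An orbit starting on $\Sigma$ reaches a fixed section $\eta=r_1$ in time $t_1+O(\epsilon^2+|h|)$. By the variational equation, it arrives with

$$\xi_{\rm in}=h\,[c_1+O(\epsilon^2+|h|)], \tag{A3}$$

where $t_1$ and $c_1>0$ are the values for $N=0$. If $h<0$, the orbit leaves along the negative $\xi$ axis and follows the lower loop.

If $0<h\le\epsilon^4$, we use $d(\xi\eta)/dt=O(\xi^2\eta^2)$. The orbit reaches $\xi=r_1$ after a time $\Lambda^{-1}\ln(r_1/\xi_{\rm in})+O(\sqrt h)$, with $\eta_{\rm out}=\xi_{\rm in}[1+O(\sqrt h)]$.

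By reversibility, the last leg takes time $t_1+O(\epsilon^2)$. Moreover, Eq. (A3) relates $\eta_{\rm out}$ to $E'-E^u(\tau')$ with the same $c_1$. Combining the three legs gives Eq. (15), with $c=r_1e^{2t_1}/c_1$.

These estimates persist for $\arg h=O(\epsilon)$ and bounded $\operatorname{Im}\tau$. The travel time then has imaginary part $O(\epsilon)$, so the phase stays in a fixed strip.

## Appendix B: Splitting of the separatrix

We follow Lazutkin's strategy of continuing the manifolds toward the complex poles of the separatrix [10,11]. Estimating their difference mode by mode on the imaginary axis is an idea also used in Ref. [18].

Here $\kappa$ ranges over a compact subset of $\{\kappa\in\mathbb C:J_0\ne0\}$. Let $R$ be a large fixed number. Constants $C$ are independent of $\epsilon$ and $R$, while $C_R$ may depend on $R$.

(1) *Parametrization.* Let $D=\partial_t+\epsilon^{-1}\partial_\tau$. Taking $\xi\propto e^{\Lambda t}$ in Eq. (A1) and continuing by the flow gives a $\tau$-periodic solution $Z^u(t,\tau)$ of $DZ=F_0+N$. It equals $X_0+O(\epsilon^2)$ near $t=0$, and also on the segment $\operatorname{Re}t=-1$, $|\operatorname{Im}t|\le\pi/2$.

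Since $\dot p_0(0)\ne\dot q_0(0)$, a shift of $t$ by $O(\epsilon^2)$ makes $\langle p^u-q^u\rangle=0$ at $t=0$. The stable manifold is $Z^s(t,\tau)=\mathcal RZ^u(-t,-\tau)$. The difference $Y=Z^u-Z^s$ then satisfies

$$Y(0,-\tau)=-\mathcal RY(0,\tau),\qquad\langle Y(0,\cdot)\rangle=0. \tag{B1}$$

(2) *Approach to the poles.* Consider the rectangle $-1\le\operatorname{Re}t\le0$, $|\operatorname{Im}t|\le\pi/2-R\epsilon$. Let $d$ be the distance to the nearer of the poles $\pm i\pi/2$, and define

$$\|V\|_d=\max(d^2|V_p|,\ d^2|V_q|,\ d|V_v|).$$

Then $\|X_0\|_d\le C$. Equation (11), regarded on $\mathbb C^3$, is invariant under

$$(p,q,v,\beta,t,\epsilon)\to(r^2p,\ r^2q,\ rv,\ r^2\beta,\ t/r,\ \epsilon/r). \tag{B2}$$

So is the construction of $U_\tau$, whose generating vector fields come from Eq. (11) by $\tau$ integration and Lie brackets. These fields are polynomial in $(X,\beta)$, so $N=O(\epsilon^2)$ holds uniformly down to $\beta=0$. Taking $r=d$ gives, for bounded $\|Z\|_d$,

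$$\|N\|_d+\|\partial_ZN\|_d\le C\epsilon^2/d^3. \tag{B3}$$

Direct differentiation shows that the variational equation $\dot V=F_0'(X_0)V$ conserves

$$\begin{aligned}\ell_2&=\tfrac12(V_p+V_q)-v_0V_v,\qquad \ell_3=q_0V_p+p_0V_q,\\ \ell_1&=\frac{V_p}{p_0v_0}+\ell_2\int_{-i\pi/2}^t\frac{dt'}{v_0^2}-\ell_3\int_{-i\pi/2}^t\frac{q_0\,dt'}{2v_0^2}.\end{aligned}$$

The linear map $V\mapsto(\ell_1,\ell_2,\ell_3)$ has determinant one. At $t=-i\pi/2+\zeta$ we have $p_0=\coth^2(\zeta/2)$ and $v_0=-2/\sinh\zeta$. On the lower half of the rectangle it follows that

$$\|V\|_d\asymp d^{-1}|\ell_1|+d^2|\ell_2|+d^4|\ell_3|. \tag{B4}$$

The propagator from distance $d'$ to distance $d\le d'$ therefore has norm at most $Cd'/d$. The upper half is treated in the same way, with $p\leftrightarrow q$ and $v\to-v$.

Let $\chi=Z^u-X_0$. Variation of constants along horizontal characteristics gives

$$d\,\|\chi\|_d\le C\epsilon^2+C\int\big(\epsilon^2d'^{-2}+\|\chi\|_{d'}^2\big)\,|dt'|.$$

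Since $\int d'^{-n}|dt'|\le Cd^{1-n}$ for $n\ge2$, a continuity argument yields, for large $R$,

$$\|Z^u-X_0\|_d\le C\epsilon^2/d^2. \tag{B5}$$

(3) *Decay of the difference.* Restrict to $t=-i\pi/2+id$ with $R\epsilon\le d\le\pi/2$, where Eq. (B5) holds for both manifolds. By Eqs. (B3) and (B5),

$$\|DY-F_0'(X_0)Y\|_d\le C\epsilon^2d^{-3}\|Y\|_d.$$

Write $u_i=\ell_i(Y)$. Both manifolds lie on the sphere, so

$$d^4|u_3+2\beta u_2|\le C(\epsilon/d)^2\|Y\|_d. \tag{B6}$$

Hence $\|Y\|_d\asymp d^{-1}|u_1|+d^2|u_2|$.

For the rest of this step, all norms include the $L^2$ norm in $\tau$. Set $m(d)=(d/\epsilon)^2e^{-d/\epsilon}$ and $M=\sup_d\|Y\|_d/m(d)$. Then

$$\|Du_1\|\le CMe^{-d/\epsilon},\qquad\|Du_2\|\le CMd^{-3}e^{-d/\epsilon}.$$

The coefficient of $e^{ik\tau}$ obeys

$$\partial_du_i^{[k]}=\frac k\epsilon\,u_i^{[k]}+i\,(Du_i)^{[k]}. \tag{B7}$$

Let $u_i^-$ be the part with $k<0$. We integrate it from $d=R\epsilon$, where Eq. (B5) bounds the initial data. This gives

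$$\|u_1^-\|\le(C_R\epsilon+CMd)\,e^{-d/\epsilon},\qquad\|u_2^-\|\le\epsilon^{-2}(C_R+CMR^{-2})\,e^{-d/\epsilon}.$$

The contribution of these modes to $\|Y\|_d$ is at most $(C_R+CMR^{-2})\,m(d)$.

At $t=0$, Eqs. (B1) and (B6) bound all of $Y$ by $u_1^-$ and $u_2^-$. We integrate the modes $k\ge0$ from there toward smaller $d$, the direction in which they do not grow. Their contribution is at most

$$Cd^{-1}\|Y(0,\cdot)\|+CM(\epsilon/d)\,e^{-d/\epsilon}\le(C_R+CMR^{-2})\,m(d),$$

because $d\,m(d)$ decreases for $d\ge3\epsilon$.

Thus $M\le C_R+CMR^{-2}$. Choosing $R$ large shows that $M$ is bounded uniformly in $\epsilon$.

(4) *Leading coefficient.* Put $\Xi(d)=\epsilon^2e^{d/\epsilon}u_2^{[-1]}$. For fixed $P\ge R$, Eq. (B7) gives

$$|\Xi(\pi/2)-\Xi(P\epsilon)|\le C_R/P^2. \tag{B8}$$

It also shows that the modes $k\le-2$ of $u_2$ have total norm $o(\sigma_0)$ at $t=0$.

We next show that $\Xi(P\epsilon)$ converges as $\epsilon\to0$. Apply the scaling (B2) with $r=\epsilon$, and put $t=-i\pi/2+\epsilon\zeta$. The scaled $Z^u$ solves Eq. (13) with $(\epsilon,\beta)$ replaced by $(1,\epsilon^2\beta)$.

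Along each characteristic in $\operatorname{Im}\zeta=P$, $\operatorname{Re}\zeta\le0$, the Arzelà-Ascoli theorem gives subsequential limits. They solve the equation with parameters $(1,0)$. By Eq. (B5) they satisfy

$$\|Z-(4\zeta^{-2},\,0,\,-2\zeta^{-1})\|_{|\zeta|}\le C|\zeta|^{-2}.$$

The difference $\chi$ of two such limits solves the limiting variational equation up to $O(|\zeta|^{-3})\chi$, and $|\zeta|\,\|\chi\|_{|\zeta|}\to0$ at infinity. The propagator bound gives

$$\sup|\zeta|\,\|\chi\|_{|\zeta|}\le CP^{-2}\sup|\zeta|\,\|\chi\|_{|\zeta|},$$

so $\chi=0$. The same argument at the upper pole applies to $Z^s$. By dominated convergence in $\tau$, $\Xi(P\epsilon)$ has a limit that depends only on $P$ and $\kappa$.

Equation (B8) now shows that $\Xi(\pi/2)$ converges to a function $\Xi_\infty(\kappa)$. The argument allows convergent sequences of $\kappa$ and $\beta$, so the convergence is locally uniform and $\Xi_\infty$ is analytic.

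At $\kappa=0$ we have $Y=0$, so we may define $f$ by $2i\,\Xi_\infty=4\pi\kappa f$. By Eq. (B1), $u_2$ is odd in $\tau$ at $t=0$. Therefore, in $L^2$,

$$u_2(0,\tau)/\sigma_0\to-4\pi\kappa f(\kappa)\sin\tau. \tag{B9}$$

(5) *Return to the section.* Flowing from $(t,\tau)=(-i\epsilon b,\tau)$ to $(0,\tau+ib)$ takes a complex time $O(\epsilon)$. Step (3), reversibility and Gronwall's inequality therefore bound $Y(0,\cdot)/\sigma_0$ in every fixed strip. By Vitali's theorem, the convergence in Eq. (B9) is uniform in such strips.

Gronwall's inequality also gives $Y=O(\sigma_0)$ for $|t|\le\epsilon$, and hence $\partial_tY=O(\sigma_0/\epsilon)$ near $t=0$. The two manifolds cross $\Sigma$ at times that are $O(\epsilon^2)$ and differ by $O(\sigma_0)$. In addition, $\partial_tE(Z^s)=O(\epsilon^2)$. It follows that

$$E^u-E^s=u_2(0,\tau)+O(\epsilon\sigma_0).$$

The remainder $E^u-E^s+4\pi\kappa f\sigma_0\sin\tau$ is thus $o(\sigma_0)$. It is analytic in $\kappa$ and vanishes at $\kappa=0$, so the Schwarz lemma extracts a factor $\kappa$. This proves Eq. (14).

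(6) *Normalization.* Equation (11) gives $\dot E=\tfrac12v\,[(1-g_+)p-(1-g_-)q]$. To first order in $\kappa$ along the separatrix, this equals $2\kappa\sin\tau\,(\operatorname{sech}t)''$. At fixed $\epsilon$, Melnikov's formula then yields

$$\partial_\kappa(E^u-E^s)\big|_{\kappa=0}=2\int_{-\infty}^{\infty}\sin\Big(\tau+\frac t\epsilon\Big)(\operatorname{sech}t)''\,dt=-\frac{2\pi\sin\tau}{\epsilon^2\cosh(\pi/2\epsilon)}.$$

Comparison with Eq. (14) gives $f(0)=1$.
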